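\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\pf}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Gasp}{\pf{Gasp}\xspace}
\newcommand{\sGasp}{\pf{sGasp}\xspace}
\newcommand{\gGasp}{\pf{gGasp}\xspace}
\newcommand{\MC}{\pf{Max Coverage}\xspace}
\newcommand{\CC}{\pf{Colored Coverage}\xspace}
\newcommand{\BC}{\pf{Box Counting}\xspace}
\newcommand{\LSS}{\pf{LSS}\xspace}
\newcommand{\SM}{\pf{SMPSS}\xspace}
\newcommand{\W}[1]{\textnormal{\textsf{W[#1]}}}
\newcommand{\FPT}{\textnormal{\textsf{FPT}}\xspace}
\newcommand{\XP}{\textnormal{\textsf{XP}}\xspace}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\problem}[4]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
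#1\\[4pt]\begin{tabular}{lp{0.8\textwidth}}
Input: & #2\\ Parameter: & #3\\ Question: & #4
\end{tabular}\end{minipage}}\end{center}}

\title{Group Activity Selection beyond W[1]:\\ Agent Types, Activity Types and Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Group Activity Selection Problem (GASP), agents who care about activities and group sizes must be assigned to activities in a Nash stable way. Ganian, Ordyniak and Rahul proved that GASP and its approval version sGASP are W[1]-hard and in XP when parameterized by the number of agent types. They asked what happens when activities are also counted by type.

We answer this question, and we show that the main hardness results in the area are not tight unless W[1]${}={}$W[2]. Parameterized by the number of activities, both problems are equivalent to Max $k$-Coverage. Parameterized by the number of agent types, they are equivalent to each other, at least as hard as Max $k$-Coverage (hence W[2]-hard), and no harder than its counting version. Parameterized by the numbers of agent types and activity types together, both are W[1]-complete. For any fixed number of activity types, sGASP is fixed-parameter tractable in the number of agent types, while GASP is W[1]-complete already for anonymous hedonic games. The proofs combine a normal form for coverage problems, a labelled version of Subset Sum, and an encoding of range trees by few variables.
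\end{abstract}

\section{Introduction}

Suppose that agents are to be divided among several activities, and that an agent's opinion of an activity depends on how many people take part in it. The \pf{Group Activity Selection Problem} (\Gasp) of Darmann et al.~\cite{DEKLSW} asks for a Nash stable division: nobody should want to drop out or move to another activity. In \sGasp, agents only approve or disapprove each pair of an activity and a group size. In \gGasp, groups must also be connected in a given network~\cite{IBPE}. With a single activity in unlimited supply, \Gasp is the Nash stability problem for anonymous hedonic games~\cite{Ballester}.

All these problems are NP-hard. Darmann et al.\ pointed to two ways in which real instances may be simpler: many agents have the same preferences, and many activities are copies of each other. This suggests the number $t$ of \emph{agent types} and the number $\tau$ of \emph{activity types} as parameters, next to the number $a$ of activities. We study how much these two kinds of repetition help.

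\paragraph{Related Work.}
Parameterized by $a$, both \Gasp~\cite{IBPE} and \sGasp~\cite{EGO} are \W{1}-hard and in \XP. The work closest to ours is that of Ganian, Ordyniak and Rahul~\cite{GOR}. They proved that both problems are \W{1}-hard and in \XP for $t$, and that for $t+a$ the problem \sGasp is in \FPT while \Gasp is \W{1}-hard. They also showed that \gGasp is \W{1}-hard for $t+a+\vc$, where $\vc$ is the vertex cover number of the network, which settled a question of Gupta et al.~\cite{GRSZ}. Their lower bound for $t$ passes through \pf{Simple Multidimensional Partitioned Subset Sum} (\SM), which they proposed as a general source of hardness. They close by asking how these results change if $a$ is replaced with $\tau$. It was known that a constant $\tau$ alone does not help~\cite{DEKLSW,Ballester}.

These results do not say where between \W{1} and \XP the hard cases lie. To our knowledge, none of the cases just listed was known to belong to \W{1} or to be hard for a larger class. The distinction matters beyond group activities, since \sGasp is itself a starting point for reductions~\cite{HDG}. Moreover, the recently reported subexponential algorithms for \pf{3-SAT} put more weight on lower bounds that rest on parameterized classes alone; see~\cite{Molter}. Among related unary problems, a uniform variant of multidimensional \pf{Subset Sum} was recently shown to be \W{1}-complete~\cite{Cutwidth}.

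Our yardstick is \MC: choose $k$ sets from a given family so that they cover at least $r$ elements. It is \W{2}-hard~\cite{BPS} and clearly in \W{P}. As far as we know it has not been placed in \W{2}, the obstacle being that its solutions are verified by counting. Versions of the W-hierarchy with counting gates were studied by Fellows et al.~\cite{FFHMR}.

\paragraph{Our Results.}
Write $\Pi[k]$ for the problem $\Pi$ with parameter $k$, and $\le$, $\equiv$ and $\le_T$ for parameterized reducibility, equivalence and Turing reducibility. Our main findings are
\begin{gather*}
\MC\equiv\sGasp[a]\equiv\Gasp[a]\ \le\ \sGasp[t]\equiv\Gasp[t]\ \le_T\ \#\MC,\\
\sGasp[t+\tau]\equiv\Gasp[t+\tau]\equiv\pf{Clique}.
\end{gather*}
We break them into five results, which Table~\ref{tab} summarizes.

\medskip\noindent\textbf{Result 1. $\sGasp[a]$ and $\Gasp[a]$ are equivalent to \MC.}\smallskip

This determines the complexity of both problems exactly. We first show that \MC can simulate any constraint system on few variables in which the variables may also count how many boxes from a given list contain the solution. Hall's condition for placing the agents turns out to be such a system.

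\medskip\noindent\textbf{Result 2. $\sGasp[t]$, $\Gasp[t]$ and \SM are equivalent, and \MC reduces to them. In particular, all three are \W{2}-hard.}\smallskip

Thus having few agent types helps no more than having few activities, and arbitrary preference orders are no harder than approvals. The previous passage from \Gasp to \sGasp produced $|I|^{\Theta(t)}$ instances from an instance $I$~\cite{GOR}; ours produces one. Every problem to which \SM reduces is now \W{2}-hard as well.

We use two ideas. First, a single coordinate of a \pf{Subset Sum} instance can force arbitrarily many items to agree on a label, because sums can certify that a variance is zero. This use of convexity goes back to Behrend~\cite{Behrend} and is familiar from lower bounds for \pf{Subset Sum}~\cite{ALW,ABHS}. Second, stability is a range query in $4t$ dimensions. A range tree of large arity~\cite{BM} answers such a query with a bounded number of sets from a short list, and the names of these sets serve as the labels.

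\medskip\noindent\textbf{Result 3. $\Gasp[t]$ Turing-reduces to counting the solutions of \MC. Counting the solutions of \SM is equivalent to this counting problem.}\smallskip

So the parameter $t$ lies between the decision and counting versions of one problem. We extract the number of solutions from a generating function, in the manner of~\cite{LN,Kane}, and show that each evaluation of this function can be checked by counting boxes. We do not close the remaining gap: the decision problem for $t$ alone is the one case in Table~\ref{tab} that we do not classify exactly.

\medskip\noindent\textbf{Result 4. $\sGasp[t+\tau]$, $\Gasp[t+\tau]$ and $\gGasp[t+\tau+\vc]$ are \W{1}-complete.}

\medskip\noindent\textbf{Result 5. For each fixed $\tau$, $\sGasp[t]$ is in \FPT. In contrast, $\Gasp[t]$ is \W{1}-complete already for $\tau=1$.}\smallskip

These two results answer the question of~\cite{GOR} for \sGasp and \Gasp. The fixed-parameter algorithm for $\sGasp[t+a]$ extends to a constant number of activity types, but not to $\tau$ as a parameter unless $\FPT=\W{1}$. Still, few activity types bring both problems down from \W{2}-hardness to \W{1}.

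\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
Parameter & \sGasp & \Gasp & Previously known\\
\midrule
$a$ & \multicolumn{2}{c}{equivalent to \MC} & \W{1}-hard, in \XP\\
$t$ & \multicolumn{2}{c}{between \MC and \#\MC} & \W{1}-hard, in \XP\\
$t+\tau$ & \W{1}-complete & \W{1}-complete & in \XP; \Gasp\ \W{1}-hard\\
$t$, with $\tau$ fixed & \FPT & \W{1}-complete & in \XP\\
$t+a$ & \FPT~\cite{GOR} & \W{1}-complete & \Gasp\ \W{1}-hard, in \XP\\
\bottomrule
\end{tabular}
\caption{Complexity for $a$ activities, $t$ agent types and $\tau$ activity types.}
\label{tab}
\end{table}

\paragraph{Organization of the Paper.}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:mach} develops the tools that do not mention agents. Sections~\ref{sec:r1}--\ref{sec:r5} prove Results 1--5 in order.

\section{Preliminaries}\label{sec:pre}

Let $[i]=\{1,\dots,i\}$ and $[i]_0=[i]\cup\{0\}$, and let $\one[E]$ be the indicator of a condition $E$. All input numbers are written in unary, and $|I|$ is the length of an instance $I$.

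\subsection{Parameterized Complexity}

We follow the terminology of~\cite{FG}. A parameterized Turing reduction runs in \FPT time, and its queries have parameters bounded by a function of the input parameter. The problem $\#\Pi$ asks for the number of solutions of $\Pi$, and a reduction is \emph{parsimonious} if it preserves this number. When reducing from an instance $I$ with parameter $k$, \emph{few} means at most $f(k)$ and \emph{small} means at most $f(k)|I|^{O(1)}$, for some computable $f$.

A \emph{table system} consists of variables with explicitly listed domains, and of constraints on at most three variables each, given by their lists of allowed tuples. Whenever convenient, we number the elements of a domain by integers. Satisfiability of table systems, parameterized by the number of variables, is \W{1}-complete~\cite{PY,FG}.

A new variable can store any small, efficiently computable function of two others, such as their sum or their pair. Chaining few such variables expresses linear equations and inequalities, as well as products modulo a small number. The new variables are determined by the old ones, so the number of solutions does not change. We use these facts without comment.

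\problem{\MC}{Subsets $S_1,\dots,S_q$ of a universe $U$, and integers $k$ and $r$.}{$k$.}{Is there a set $J\subseteq[q]$ with $|J|=k$ and $|\bigcup_{j\in J}S_j|\ge r$?}

The case $r=|U|$ is the \W{2}-complete problem \pf{Set Cover}. In \CC we are given $k$ families $(S_{i,j})_{j\in[q_i]}$, $i\in[k]$, and must choose one set from each. Such an instance is \emph{tight} if no choice covers more than $r$ elements.

\subsection{Group Activity Selection}

An instance of \Gasp has a set $N$ of $n$ agents and a set $A$ of $a\ge1$ activities. Each agent has a weak order on the \emph{alternatives} $(p,s)\in A\times[n]$ together with the option of staying idle. Agents with the same order have the same \emph{type}, and $n_i$ is the number of agents of type $i\in[t]$. Activities $p$ and $p'$ have the same type, or are \emph{copies}, if every agent is indifferent between $(p,s)$ and $(p',s)$ for every $s$.

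We treat idleness as an extra \emph{position} $a_\emptyset$ and put $A^*=A\cup\{a_\emptyset\}$. Let $u_i(p,s)$ be the rank of $(p,s)$ for type $i$, higher ranks being better. For every $s$, let $u_i(a_\emptyset,s)$ be the rank of idleness. For $p\in A$ we set $u_i(p,0)=u_i(p,n+1)=0$; these placeholders never affect stability. An \emph{assignment} is a map $\pi:N\to A^*$, with \emph{sizes} $s_p=|\pi^{-1}(p)|$. It is \emph{stable} if every agent, say of type $i$ and at position $p$, satisfies
\[
u_i(p,s_p)\ge u_i(p',s_{p'}+1)\qquad\text{for all }p'\in A^*\setminus\{p\}.
\]
The case $p'=a_\emptyset$ is individual rationality. \Gasp asks whether a stable assignment exists.

\sGasp is the special case in which every order has three levels: the \emph{approved} alternatives, then idleness, then everything else. Here an assignment is \emph{perfect} if every agent approves its alternative. In \gGasp we also have a graph on $N$. The group of each activity must be connected, and an agent may move to a non-empty activity only if it has a neighbor there.

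We end with two lemmas. The first refines the least preferred alternatives used in~\cite{GOR}. Its second threshold takes care of moves into the least preferred position itself.

\begin{lemma}\label{lem:anchor}
An assignment is stable if and only if there are positions $p_1,\dots,p_t$, called \emph{anchors}, with the following property. Let $f_i=u_i(p_i,s_{p_i})$ and $g_i=\max\{f_i,u_i(p_i,s_{p_i}+1)\}$. Then for every $i\in[t]$ and every $p\ne p_i$:
\begin{itemize}
\item[(A1)] $u_i(p,s_p+1)\le f_i$;
\item[(A2)] if $p$ hosts an agent of type $i$, then $u_i(p,s_p)\ge g_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Given a stable assignment, let $p_i$ minimize $u_i(p,s_p)$ among the positions hosting type $i$. An agent of this type at $p_i$ does not want to leave, which is (A1). An agent of this type at $p\ne p_i$ has utility at least $f_i$ and does not want to move to $p_i$, which is (A2).

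Conversely, an agent of type $i$ at $p_i$ has no profitable move by (A1). An agent of type $i$ elsewhere has utility at least $g_i$ by (A2), and by (A1) and the definition of $g_i$ no move offers more.
\end{proof}

The second lemma isolates a gadget from~\cite[Section 5]{GOR}.

\begin{lemma}\label{lem:perfect}
Deciding whether an \sGasp instance has a perfect assignment reduces in polynomial time to \sGasp. The reduction increases each of $a$, $t$ and $\tau$ by at most one.
\end{lemma}
\begin{proof}
We may assume $n\ge2$. Add an activity $p^*$ and an agent $v^*$ who approves only $(p^*,1)$ and $(p^*,3)$. Let every old agent also approve $(p^*,2)$. In an individually rational assignment, $p^*$ is empty, hosts two old agents, or hosts $v^*$ alone. In the first two cases $v^*$ is idle and wants to join. In the third case the assignment is stable exactly if no old agent is idle.
\end{proof}

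\section{Coverage and Subset Sum Machinery}\label{sec:mach}

Subsection~\ref{ss:box} gives a flexible reformulation of \MC, used for Results 1 and 3. Subsection~\ref{ss:lss} does the same for \SM. Subsection~\ref{ss:range} contains the range decomposition used for Results 2 and 4.

\subsection{Box Counting}\label{ss:box}

Let $x_1,\dots,x_k$ be variables with domains $D_1,\dots,D_k$. A \emph{box} is a product $B_1\times\dots\times B_k$ with $B_i\subseteq D_i$. We omit the unrestricted sides when describing one. A \emph{counter} $C$ is a list of boxes, possibly with repetitions, and $C(x)$ is the number of boxes in the list that contain $x=(x_1,\dots,x_k)$.

\problem{\BC}{A table system on integer variables $x_1,\dots,x_k$, counters $C_1,\dots,C_\ell$, and indices $i_1,\dots,i_\ell\in[k]$.}{$k+\ell$.}{Does the system have a solution $x$ with $C_j(x)=x_{i_j}$ for all $j\in[\ell]$?}

\begin{lemma}\label{lem:box}
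\MC, \BC and \CC reduce to each other parsimoniously. The reduction to \CC outputs only tight instances.
\end{lemma}
\begin{proof}
\emph{From \MC to \BC.} Take variables $x_1<\dots<x_k$ in $[q]$. For each $e\in U$ form the box all of whose $k$ sides equal $\{j:e\notin S_j\}$. The resulting counter gives the number of uncovered elements. Equate it with a further variable whose domain is $[|U|-r]_0$.

\emph{From \BC to \CC.} We may assume that all domains are non-empty. As in the squaring trick of~\cite{ALW}, consider
\[
\Phi(x)=(\text{number of constraints violated by }x)+\sum_{j=1}^{\ell}\bigl(C_j(x)-x_{i_j}\bigr)^2 .
\]
This function is non-negative and vanishes exactly on the solutions. It is also an integer combination of box indicators whose coefficients have small total absolute value. Indeed, a constraint contributes one box per forbidden tuple, we have $x_i=\sum_{v\in D_i} v\cdot\one[x_i=v]$, and a product of two box indicators is a box indicator.

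The complement of a box $B=B_1\times\dots\times B_k$ is the disjoint union of the $k$ boxes
\[
B_1\times\dots\times B_{i-1}\times(D_i\setminus B_i)\times D_{i+1}\times\dots\times D_k,\qquad i\in[k].
\]
Hence $-\one[x\in B]$ equals $-1$ plus a sum of $k$ box indicators. Replacing all negative terms in this way, we obtain a small counter $C$ and an integer $c\ge0$ with $\Phi=C-c$.

Let the universe $U$ be the list of boxes of $C$. For $v\in D_i$, let $S_{i,v}$ consist of the boxes whose $i$-th side does not contain $v$. The sets $S_{1,x_1},\dots,S_{k,x_k}$ leave exactly $C(x)$ boxes uncovered, so they cover $|U|-c-\Phi(x)$ elements. With $r=|U|-c$, the instance is tight and has the same solutions as the input.

\emph{From \CC to \MC.} For each family, create $|U|+1$ new elements and add them to all its sets. Raise $r$ by $k(|U|+1)$. Any $k$ sets that reach the new threshold come from $k$ different families.
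\end{proof}

\subsection{Labelled Subset Sum}\label{ss:lss}

Following~\cite{GOR}, a set of non-negative integer vectors is \emph{simple} if each vector has exactly one non-zero entry, and different vectors have different non-zero entries.

\problem{\pf{Simple Multidimensional Partitioned Subset Sum} (\SM)}{Simple sets $P_1,\dots,P_m$ of $d$-dimensional vectors, and a target vector $b$.}{$d$.}{Can we choose one vector from each set so that the chosen vectors sum to $b$?}

In the next problem, variables act as bins. The value of a variable determines both which items it admits and how much they must weigh in total.

\problem{\pf{Labelled Subset Sum} (\LSS)}{A table system on $x_1,\dots,x_d$; \emph{demands} $\lambda_i:D_i\to\mathbb N_0$; and a list of \emph{blocks}. A block is a set of \emph{options} $(x_i,c,s)$ with a \emph{label} $c\in D_i$ and a \emph{size} $s\in\mathbb N_0$.}{$d$.}{Is there a solution of the system, together with one option from each block, such that for every $i$ the chosen options for $x_i$ all have the value of $x_i$ as their label and have total size $\lambda_i(x_i)$?}

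\begin{lemma}\label{lem:lss}
$\LSS\le\SM$. The reduction is parsimonious on instances without constraints.
\end{lemma}
\begin{proof}
We first remove the constraints. For every tuple forbidden by a constraint, add a block. It contains the options $(x_i,c,0)$ where $x_i$ occurs in the constraint and $c$ differs from the entry of the tuple for $x_i$. This block has a usable option exactly if the tuple is avoided, and it adds no size. Next, add for every $i$ the block $\{(x_i,c,0):c\in D_i\}$. It always has exactly one usable option, so the number of solutions is unchanged, and now every variable receives at least one option.

Let $M$ bound the number of blocks and all labels, sizes and demands. Put $B=M^3+1$ and write $\langle y_0,y_1,y_2,y_3\rangle=\sum_j y_jB^j$. We construct a $d$-dimensional instance with target $B^4$ in every coordinate.
\begin{itemize}
\item Each block becomes a set. Its option $(x_i,c,s)$ becomes the vector with entry $\langle 1,c,c^2,s\rangle$ in coordinate $i$.
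\item For each $i$ there is a \emph{selector} set. For every $h\in[M]$ and $c\in D_i$, it contains the vector with entry $B^4-\langle h,hc,hc^2,\lambda_i(c)\rangle$ in coordinate $i$.
\end{itemize}
All these entries lie in $[B^4-1]$, and within a set different choices give different vectors.

Suppose that selector $i$ chooses $(h,c)$ and that the chosen options for $x_i$ are $(x_i,c_1,s_1),\dots,(x_i,c_g,s_g)$. Since $g\le M$, no carries occur when their entries are added. So coordinate $i$ meets its target if and only if
\[
g=h,\qquad \sum_j c_j=hc,\qquad \sum_j c_j^2=hc^2,\qquad \sum_j s_j=\lambda_i(c).
\]
The first three equations imply $\sum_j(c_j-c)^2=0$. They therefore hold exactly if $g=h$ and all labels equal $c$. Reading $c$ as the value of $x_i$, we obtain a bijection between the solutions of the constraint-free instance and those of the new one.

To make the sets simple, multiply coordinate $i$ of all vectors and of the target by the $i$-th prime above $B^4$. Then entries in different coordinates are different, and all numbers remain small.
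\end{proof}

\begin{lemma}\label{lem:covlss}
Given a tight instance of \CC and an integer $\mu\ge1$, we can construct in polynomial time an \LSS instance with $k+1$ variables and no constraints whose number of solutions is
\[
\sum_{x}\ \prod_{e\text{ covered by }x} d_x(e)^{\mu}.
\]
Here $x$ ranges over the solutions of the coverage instance, and $d_x(e)\in[k]$ is the number of chosen sets that contain $e$.
\end{lemma}
\begin{proof}
We may assume $r\le|U|$. For $i\in[k]$, the variable $x_i$ has domain $[q_i]$ and demand $0$. The variable $x_{k+1}$ has the single value $0$ and demand $\mu(|U|-r)$. Each element $e$ gives $\mu$ identical blocks, with the options $(x_i,j,0)$ for $e\in S_{i,j}$ and the option $(x_{k+1},0,1)$.

All blocks of uncovered elements must take the last option, and by tightness at least $|U|-r$ elements are uncovered. So the demand can be met only if exactly $r$ elements are covered and no other block takes the last option. In that case each block of a covered element $e$ has $d_x(e)$ choices.
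\end{proof}

Lemmas~\ref{lem:box}, \ref{lem:covlss} and~\ref{lem:lss} together give the following.

\begin{theorem}\label{thm:smpss}
$\MC\le\SM$. In particular, \SM is \W{2}-hard.
\end{theorem}

This hardness needs many different blocks.

\begin{lemma}\label{lem:fewblocks}
\LSS is in \W{1} when parameterized by $d$ plus the number of distinct blocks.
\end{lemma}
\begin{proof}
Let the block $P$ occur $m_P$ times. For each distinct $P$ and each $i$, add variables $h_{P,i}\in[m_P]_0$ and $z_{P,i}\in[\max\lambda_i]_0$. Constrain $(x_i,h_{P,i},z_{P,i})$ to the triples $(c,h,z)$ for which $z$ is a sum of exactly $h$ numbers from $\{s:(x_i,c,s)\in P\}$, with repetitions allowed. The usual dynamic program lists these triples in polynomial time. Add the equations $\sum_i h_{P,i}=m_P$ for every $P$ and $\sum_P z_{P,i}=\lambda_i(x_i)$ for every $i$. The result is a table system with few variables that is equivalent to the input.
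\end{proof}

\subsection{Range Decomposition}\label{ss:range}

The \emph{sign vector} of a point $\xi\in\mathbb Z^q$ against $y\in\mathbb Z^q$ records, for each $j$, whether $\xi_j$ is less than, equal to, or greater than $y_j$. The next lemma is a range tree of large arity~\cite{BM} whose query algorithm is written as a table system. The point is that the exponent of the running time does not depend on $q$.

\begin{lemma}\label{lem:range}
Let $M\ge2$, $X\subseteq[M-1]_0^q$ and $L=(2q+1)^q$. In time $f(q)(M+|X|)^{O(1)}$ we can compute
\begin{itemize}
\item a table system with at most $f(q)$ variables, among them $y_1,\dots,y_q$ and $c_1,\dots,c_L$,
\item a set $X_c\subseteq X$ for every possible value $c$ of the variables $c_l$, and
\item sign vectors $\sigma_1,\dots,\sigma_L$
\end{itemize}
with the following properties. Every $y\in[M-1]_0^q$ extends to a unique solution. In this solution the sets $X_{c_1},\dots,X_{c_L}$ partition $X$, with empty parts allowed, and every point of $X_{c_l}$ has sign vector $\sigma_l$ against $y$.
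\end{lemma}
\begin{proof}
Write numbers with $q$ digits in base $B=\lceil M^{1/q}\rceil$, most significant digit first. For a number $z$ and $e\in[q]$, let $I_{e,<}(z)$ consist of the numbers that share the first $e-1$ digits of $z$ and have a smaller $e$-th digit. Define $I_{e,>}(z)$ symmetrically, and let $I_=(z)=\{z\}$. These $2q+1$ \emph{canonical intervals} partition $[B^q-1]_0$. We call their subscripts \emph{modes}.

A given number lies in at most $q(B-1)+1\le qB$ canonical intervals, over all $z$. Indeed, apart from the singleton, such an interval is determined by $e$ and by the $e$-th digit of $z$.

For $j\in[q]$, a \emph{$j$-cell} is a sequence $(I_1,\dots,I_j)$ of canonical intervals such that some $\xi\in X$ satisfies $\xi_1\in I_1,\dots,\xi_j\in I_j$. The number of $j$-cells is at most
\[
|X|(qB)^j\le|X|(2q)^qM,
\]
and we can list them by going through $X$.

For every sequence of modes $(\mu_1,\dots,\mu_j)$, introduce a variable. Its value is $(I_{\mu_1}(y_1),\dots,I_{\mu_j}(y_j))$ if this is a cell, and $\bot$ otherwise. This value is a function of $y_j$ and, if $j>1$, of the variable for $(\mu_1,\dots,\mu_{j-1})$. So a single constraint enforces it.

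Let $c_1,\dots,c_L$ be the variables with $j=q$. For a $q$-cell $c$, let $X_c$ be the set of points of $X$ in the product of its intervals, and let $X_\bot=\emptyset$. For fixed $y$, the $L$ products partition $[B^q-1]_0^q$, and the modes of a product determine the sign vector of its points.
\end{proof}

\section{Result 1: Few Activities}\label{sec:r1}

\begin{theorem}\label{thm:a}
$\sGasp[a]\equiv\Gasp[a]\equiv\MC$.
\end{theorem}

Since \sGasp is a special case of \Gasp, two reductions suffice.

\begin{lemma}\label{lem:alower}
$\CC\le\sGasp[a]$.
\end{lemma}
\begin{proof}
Let $m=|U|$ and $q=\max_i q_i$. The activities are $p_1,\dots,p_k$, $p_{\mathrm{out}}$ and $p_{\mathrm{rest}}$. Every element $e$ is an agent. It approves $(p_i,m+j)$ whenever $e\in S_{i,j}$, and it approves $(p_{\mathrm{out}},s)$ for $s\le m-r$. There are also $k(m+q)$ \emph{fillers}. They approve $(p_i,m+j)$ for all $i\in[k]$ and $j\in[q_i]$, and they approve $p_{\mathrm{rest}}$ at every size.

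Suppose that $S_{1,j_1},\dots,S_{k,j_k}$ cover at least $r$ elements. Send each covered element to an activity whose set contains it, and send the other elements to $p_{\mathrm{out}}$. Fill each $p_i$ up to size $m+j_i$ with fillers, and send the remaining fillers to $p_{\mathrm{rest}}$. This assignment is perfect.

Conversely, in a perfect assignment every non-empty $p_i$ has some size $m+j_i$, and the elements it hosts lie in $S_{i,j_i}$. At most $m-r$ elements are at $p_{\mathrm{out}}$. So these sets, with arbitrary choices for the empty activities, cover at least $r$ elements. Lemma~\ref{lem:perfect} completes the reduction.
\end{proof}

\begin{lemma}\label{lem:aupper}
$\Gasp[a]\le\BC$.
\end{lemma}
\begin{proof}
Take variables $s_p\in[n]_0$ for $p\in A^*$, with $\sum_p s_p=n$. For an agent of type $i$, call $u_i(p,s_p+1)$ the \emph{offer} of $p$. Say that the agent is \emph{content} at $p$ if $u_i(p,s_p)$ is at least the offer of every other position. For $W\subseteq A^*$, let $C_W(s)$ be the number of agents that are content at exactly the positions in $W$.

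A stable assignment with sizes $s$ is a way of placing every agent at a position where it is content, with $s_p$ agents at $p$. By Hall's theorem, it exists if and only if
\[
\sum_{W'\subseteq W}C_{W'}(s)\le\sum_{p\in W}s_p\qquad\text{for all }W\subseteq A^*.
\]
These are few linear inequalities, so it remains to write each $C_W$ as a small counter.

Fix an agent, of type $i$ say, and rank the positions by their offers, breaking ties by a fixed order. Distinguish cases according to the first position $p'$, the second position $p''$, and the values of $s_{p'}$ and $s_{p''}$. This gives at most $(a+1)^2(n+1)^2$ disjoint cases. Within a case, the offers of $p'$ and $p''$ are constants. Hence, for every other position $p$, the requirement that $p$ ranks below $p''$ involves only $s_p$. The agent is content at $p\ne p'$ if and only if $u_i(p,s_p)$ is at least the offer of $p'$, which again involves only $s_p$. Contentment at $p'$ is fixed by the case.

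Thus the size vectors that fall in a given case and make the agent content exactly at $W$ form a box. The list of these boxes, over all agents and cases, is the counter $C_W$.
\end{proof}

Theorem~\ref{thm:a} follows from Lemmas~\ref{lem:box}, \ref{lem:alower} and~\ref{lem:aupper}.

\section{Result 2: Few Agent Types}\label{sec:r2}

\begin{theorem}\label{thm:t}
$\MC\le\SM\equiv\sGasp[t]\equiv\Gasp[t]$.
\end{theorem}

One of the required reductions is known.

\begin{fact}[{\cite[Section 5]{GOR}}]\label{fact:red}
There is a polynomial-time reduction from \SM, with numbers in unary, to \sGasp that produces at most $d+3$ agent types.
\end{fact}

The new step goes back from \Gasp to \pf{Subset Sum}. It will also give the upper bound in Result 4.

\begin{lemma}\label{lem:gasplss}
$\Gasp[t]\le\LSS$. The resulting instance has at most $(t+1)\tau+1$ distinct blocks.
\end{lemma}
\begin{proof}
\emph{Stability as a range query.} Mark $a_\emptyset$ and $t$ copies of every activity type, or all copies if there are fewer. Permuting copies preserves stability. So if a stable assignment exists, there is one whose anchors are marked. Give every position $p$ an integer \emph{kind} $\kappa(p)$: the unmarked copies of one activity type share a kind, and each marked position has a kind of its own. There are at most $(t+1)\tau+1$ kinds.

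Suppose that we have chosen marked positions $p_1,\dots,p_t$ and sizes $\hat s_1,\dots,\hat s_t\in[n]_0$ for them. These determine $f_i$ and $g_i$ as in Lemma~\ref{lem:anchor}. Call $(p,s)\in A^*\times[n]_0$ \emph{admissible} if, for every $i$,
\[
p=p_i\ \Rightarrow\ s=\hat s_i,\qquad\text{and}\qquad p\ne p_i\ \Rightarrow\ u_i(p,s+1)\le f_i .
\]
Say that $(p,s)$ \emph{welcomes} type $i$ if $p=p_i$ or $u_i(p,s)\ge g_i$. By Lemma~\ref{lem:anchor}, the instance has a stable assignment if and only if, for some choice of the $p_i$ and $\hat s_i$, there is an assignment such that
\begin{equation}\label{eq:cond}
\text{every $(p,s_p)$ is admissible and welcomes all types hosted by $p$.}
\end{equation}
Define the following points of dimension $4t$:
\[
\xi(p,s)=\bigl(\kappa(p),\,s,\,u_i(p,s+1),\,u_i(p,s)\bigr)_{i\in[t]},\qquad
y=\bigl(\kappa(p_i),\,\hat s_i,\,f_i,\,g_i\bigr)_{i\in[t]} .
\]
As $p_i$ is marked, $\kappa(p)=\kappa(p_i)$ holds only for $p=p_i$. So the sign vector of $\xi(p,s)$ against $y$ determines whether $(p,s)$ is admissible and which types it welcomes. The rule that determines this does not depend on $y$.

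\emph{Construction.} Apply Lemma~\ref{lem:range} to the set $X$ of all points $\xi(p,s)$, with $M$ exceeding $n$, all kinds and all utilities. Let $\Lambda\subseteq[L]$ consist of the indices $l$ for which $\sigma_l$ indicates admissibility, and let $W_l$ be the set of types that $\sigma_l$ declares welcome. Extend the table system of that lemma by
\begin{itemize}
\item variables $p_i$ and $\hat s_i$, with constraints that define $y$ from them;
\item for each $l\in\Lambda$, a variable $z_l\in[n]_0$ and the pair variable $w_l=(c_l,z_l)$;
\item for each $l\in\Lambda$ and $i\in W_l$, a variable $e_{l,i}\in[n]_0$, subject to $\sum_{i}e_{l,i}=z_l$ for all $l\in\Lambda$ and $\sum_l e_{l,i}=n_i$ for all $i\in[t]$.
\end{itemize}
The demand of $w_l$ at the value $(c,z)$ is $z$, and all other demands are $0$. Every position $p$ gives one block, namely
\[
\bigl\{(w_l,(c,z),s)\ :\ l\in\Lambda,\ z,s\in[n]_0,\ \xi(p,s)\in X_c\bigr\}.
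\]
The number of variables is bounded in terms of $t$, the instance is small, and positions of the same kind give the same block.

\emph{Correctness.} Take an assignment satisfying~\eqref{eq:cond}. Its anchors and their sizes determine $y$ and the $c_l$. Each point $\xi(p,s_p)$ lies in exactly one set $X_{c_l}$, and this $l$ belongs to $\Lambda$; say that $p$ \emph{uses} $l$. Let $z_l$ be the number of agents at positions that use $l$, and let $e_{l,i}$ be the number of those with type $i$. All these types are in $W_l$, so the equations hold. Choosing the option $(w_l,(c_l,z_l),s_p)$ for $p$ meets all demands.

Conversely, a solution of the \LSS instance gives every position $p$ a size $s_p$ and an index $l\in\Lambda$ with $\xi(p,s_p)\in X_{c_l}$. The sizes of the positions with index $l$ sum to $z_l$. Give $e_{l,i}$ agents of type $i$ to the index $l$; this uses every agent exactly once. Then divide the $z_l$ agents of $l$ arbitrarily among its positions, with $s_p$ agents at $p$. All these pairs $(p,s_p)$ are admissible and welcome every type in $W_l$, so~\eqref{eq:cond} holds.
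\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Lemma~\ref{lem:gasplss}, Lemma~\ref{lem:lss} and Fact~\ref{fact:red} give the cycle
\[
\Gasp[t]\le\LSS\le\SM\le\sGasp[t]\le\Gasp[t].
\]
The reduction from \MC is Theorem~\ref{thm:smpss}.
\end{proof}

\section{Result 3: An Upper Bound by Counting}\label{sec:r3}

\begin{theorem}\label{thm:count}
$\#\SM$ and $\#\MC$ are equivalent under parameterized Turing reductions. Consequently, $\Gasp[t]\le_T\#\MC$.
\end{theorem}

We need to evaluate functions of sums of $d$ terms by counters. Using one box for every combination of values of the terms would put $d$ into the exponent. The next lemma avoids this.

\begin{lemma}\label{lem:eval}
Let $x_1,\dots,x_d$ be variables. Suppose we are given functions $y_{j,i}:D_i\to[p-1]_0$ for $j\in[m]$ and $i\in[d]$, a function $\varphi:[dp]_0\to[p-1]_0$, and a prime $q>\max\{dp+1,mp\}$. In \FPT time with parameter $d$ we can compute a counter $C$ such that, for all $x$,
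\[
\sum_{j=1}^m\varphi\Bigl(\sum_{i=1}^d y_{j,i}(x_i)\Bigr)=C(x)\bmod q .
\]
\end{lemma}
\begin{proof}
The left side lies in $[q-1]_0$, so a congruence suffices. Solve a Vandermonde system over $\mathbb F_q$ to find coefficients $\alpha_\gamma$ with $\varphi(Y)\equiv\sum_{\gamma=1}^{dp+1}\alpha_\gamma\gamma^Y$ for all $Y\in[dp]_0$. The left side is then congruent to
\[
\sum_{j=1}^m\sum_{\gamma=1}^{dp+1}\alpha_\gamma\prod_{i=1}^d\bigl(\gamma^{y_{j,i}(x_i)}\bmod q\bigr).
\]
Write each factor in binary with $\ell=\lceil\log_2q\rceil$ bits. Each bit is the indicator of a subset of $D_i$. Expanding a product therefore gives an integer combination of $\ell^d$ box indicators. Reduce every coefficient modulo $q$ and list its box that many times. The list has at most $m(dp+1)\ell^dq$ entries, and $\ell^d\le d!\,e^{\ell}\le 4\,d!\,q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
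Let $I$ be an instance of \SM with sets $P_1,\dots,P_m$ and target $b$. Let $Q_{j,i}(\theta)=\sum_s\theta^s$, where $s$ ranges over the non-zero entries in coordinate $i$ of the vectors in $P_j$. The number $Z$ of solutions is the coefficient of $\theta_1^{b_1}\cdots\theta_d^{b_d}$ in
\[
F(\theta_1,\dots,\theta_d)=\prod_{j=1}^m\sum_{i=1}^dQ_{j,i}(\theta_i).
\]
Let $\Delta\le|I|^{O(1)}$ bound all $b_i$ and the degree of $F$ in each variable. Since $Z\le2^{|I|}$, it suffices to compute $Z$ modulo each of the first $|I|+1$ primes $p>\Delta+1$. These primes are polynomially bounded. For $|h|<p-1$, the sum $\sum_{\theta\in\mathbb F_p^*}\theta^h$ equals $-1$ if $h=0$ and equals $0$ otherwise. Hence, as in~\cite{LN,Kane},
\begin{equation}\label{eq:coef}
(-1)^dZ\equiv\sum_{\theta\in(\mathbb F_p^*)^d}F(\theta)\prod_{i=1}^d\theta_i^{-b_i}\pmod p .
\end{equation}

Fix a generator $g$ of $\mathbb F_p^*$ and a small prime $q>\max\{dp+1,mp\}$. Apply Lemma~\ref{lem:eval} twice, with the variables $\theta_i$ and with $y_{j,i}(\theta_i)=Q_{j,i}(\theta_i)\bmod p$. The first time, take $\varphi(Y)=\one[p\text{ divides }Y]$. The second time, let $\varphi(Y)$ be the discrete logarithm of $Y$ to the base $g$, or $0$ if $p$ divides $Y$. Call the two resulting sums $z_0$ and $z_1$. In $\mathbb F_p$ we have $F(\theta)=0$ if $z_0>0$, and $F(\theta)=g^{z_1}$ otherwise.

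So two counters and $O(d)$ auxiliary variables, all determined by $\theta$, compute the summand in~\eqref{eq:coef}. For each $\rho\in\mathbb F_p$ we thus obtain a \BC instance whose solutions correspond to the points $\theta$ with summand $\rho$. By Lemma~\ref{lem:box}, one query to $\#\MC$ gives their number. These $p$ numbers determine the right side of~\eqref{eq:coef}.

For the converse, Lemma~\ref{lem:box} lets us start from a tight instance of \CC. For a prime $p>k$, apply Lemma~\ref{lem:covlss} with $\mu=p-1$, and then Lemma~\ref{lem:lss}. By Fermat's little theorem, every solution of the coverage instance contributes $1$ modulo $p$ to the number of solutions of the resulting \SM instance. Polynomially many primes determine the count.

The last claim follows from Theorem~\ref{thm:t}.
\end{proof}

Enumeration solves $\#\MC$ in polynomial space, which gives the following.

\begin{corollary}
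\Gasp can be solved in time $|I|^{f(t)}$ and space $f(t)|I|^{O(1)}$, for a computable function $f$.
\end{corollary}

In particular, $\Gasp[t]$ is not XNLP-hard unless the Slice-wise Polynomial Space Conjecture fails; this conjecture states that no XNLP-hard problem has such an algorithm~\cite{PW,BGNS}.

\section{Result 4: Few Agent Types and Few Activity Types}\label{sec:r4}

\begin{theorem}\label{thm:ttau}
$\sGasp[t+\tau]$ and $\Gasp[t+\tau]$ are \W{1}-complete.
\end{theorem}
\begin{proof}
Membership follows from Lemmas~\ref{lem:gasplss} and~\ref{lem:fewblocks}. For hardness, we reduce from table systems to the existence of a perfect assignment and apply Lemma~\ref{lem:perfect}. The idea is to encode values by numbers of occupied copies.

After merging constraints on the same variables, there are few constraints. We may also assume that every variable occurs in exactly two of them. To achieve this, give each occurrence of a variable its own copy, and link the copies by a path of equality constraints of arity at most three, with a new variable between consecutive constraints. Number the constraints $1,\dots,K$. Let all values lie in $[M]_0$, where $M\ge K$, and put $B=M+1$.

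Each variable $x$ gives two activity types $x^+$ and $x^-$, with $M$ copies each. Let $R<R'$ be the constraints in which $x$ occurs. The value $c$ of $x$ will mean that
\begin{itemize}
\item $R$ occupies $c$ copies of $x^+$ and $M-c$ copies of $x^-$, and
\item $R'$ occupies $M-c$ copies of $x^+$ and $c$ copies of $x^-$.
\end{itemize}
A constraint $R$ is thus associated with at most six activity types $\beta_0,\beta_1,\dots$. Each of its allowed tuples prescribes a \emph{usage vector} $(h_0,h_1,\dots)$ with entries in $[M]_0$.

Create an agent type $R$ with $RB^6$ agents, and one activity that is private to this type. Type $R$ approves the size $RB^j$ at the copies of $\beta_j$. At its private activity, it approves the size $R(B^6-\sum_jh_jB^j)$ for every usage vector $h$ of $R$. It approves nothing else. There are few agent types and few activity types, and a solution of the system directly gives a perfect assignment.

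Conversely, consider a perfect assignment. For distinct $R,R'<B$ we have $RB^j\ne R'B^{j'}$ for all $j,j'$. So no activity hosts two types. If type $R$ occupies $h'_j\le M$ copies of $\beta_j$, these copies hold $R\sum_jh'_jB^j<RB^6$ agents in total. The other agents of this type must be at the private activity. Hence $\sum_jh'_jB^j=\sum_jh_jB^j$ for a usage vector $h$, and so $h'=h$. Thus every constraint selects an allowed tuple.

Suppose that the two constraints of $x$ give it the values $c$ and $c'$. Counting the copies of $x^+$ and $x^-$ yields $c+(M-c')\le M$ and $(M-c)+c'\le M$. Therefore $c=c'$, and the selected tuples form a solution.
\end{proof}

Since $\tau\le a$, the \W{1}-hard problem $\Gasp[t+a]$~\cite{GOR} is \W{1}-complete as well. We next treat networks.

\begin{theorem}
$\gGasp[t+\tau+\vc]$ is \W{1}-complete.
\end{theorem}
\begin{proof}
Hardness holds even for $t+a+\vc$~\cite{GOR}. For membership, compute a minimum vertex cover $C$. Put every agent of $C$ in a class of its own, and classify the other agents by type and neighborhood. There are few classes, and the agents in a class are interchangeable.

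A connected group that avoids $C$ is a singleton. Up to symmetry, an assignment is therefore described by the activity types of its at most $|C|$ groups that meet $C$, together with few numbers. For each class, these numbers say how many of its members are in each such group, how many form singletons outside $C$ at each activity type, and how many are idle.

Branch over the activity types of the groups that meet $C$, over which of the numbers are zero, and over which activity types have an unused copy. A branch determines whether the groups are connected and which moves the network permits. The remaining conditions are linear equations and inequalities, and comparisons between two alternatives that each depend on at most one group size. So each branch is a table system with few variables. Finally, reduce these few systems to \pf{Clique}, pad them to a common clique size, and take the disjoint union.
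\end{proof}

\section{Result 5: A Fixed Number of Activity Types}\label{sec:r5}

For \sGasp we build on the following structural result.

\begin{fact}[{\cite[Section 4]{GOR}}]\label{fact:forest}
If an \sGasp instance has a stable assignment, then it has one for which the following bipartite graph is a forest: an agent type is adjacent to an activity if the activity hosts an agent of that type.
\end{fact}

\begin{theorem}
\sGasp can be solved in time $f(t,\tau)\,|I|^{O(\tau)}$.
\end{theorem}
\begin{proof}
Call an activity \emph{mixed} if it hosts at least two types. In the forest of Fact~\ref{fact:forest} there are at most $t-1$ mixed activities. Branch over their number, their activity types, and the forest $H$ between them and the agent types. Also branch over a set $Q$ of types that may have idle agents.

Call $s\in[n]_0$ \emph{safe} for an activity type $\beta$ if no type in $Q$ approves the size $s+1$ at $\beta$. An individually rational assignment is stable if all its sizes are safe and all idle agents have types in $Q$. Every stable assignment satisfies these conditions for some $Q$.

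For each agent type $i$, compute a set $R_i$ of pairs $(r,h)\in[n]_0\times[a]_0^\tau$. A pair belongs to $R_i$ if all but $r$ agents of type $i$ can be accommodated as follows: they form $h_\beta$ non-empty unmixed groups at each activity type $\beta$, all of safe and approved sizes, and if $i\in Q$ any number of them may stay idle. Dynamic programming that adds one group at a time finds $R_i$ in time $|I|^{O(\tau)}$.

It remains to choose pairs $(r_i,h^i)\in R_i$ and non-negative integers on the edges of $H$ such that:
\begin{itemize}
\item the edges at each agent type $i$ sum to $r_i$;
\item the edges at each mixed activity sum to a safe size that all its neighbors approve;
\item for every $\beta$, the sum of $\sum_ih^i_\beta$ and the number of mixed activities of type $\beta$ is at most the number of copies of $\beta$, with equality if $0$ is not safe for $\beta$.
\end{itemize}
Process each tree of $H$ from the leaves to the root. For each subtree, store all feasible pairs of the number on its parent edge and the sum of its vectors $h^i$. Merge children one at a time, and then merge the trees. Every table has at most $(n+1)(a+1)^\tau$ entries, which gives the claimed running time.
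\end{proof}

By Theorem~\ref{thm:ttau}, the exponent must depend on $\tau$ unless $\FPT=\W{1}$. For \Gasp, even one activity type is hard. An \emph{anonymous hedonic game} is an instance with $n$ copies of one activity in which everybody ranks idleness strictly last. In a stable assignment of such a game nobody is idle, and an agent who is not alone can always move to an empty copy.

\begin{theorem}
Deciding whether an anonymous hedonic game has a Nash stable outcome is \W{1}-complete when parameterized by the number of agent types.
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:ttau}. For hardness we adapt the oppositely ordered preference lists of~\cite[Section 7]{GOR}. We reduce from \pf{Partitioned Clique}~\cite{Pietrzak}: given a graph $(V,E)$ whose vertices are partitioned into independent sets $V_1,\dots,V_k$, find a clique with one vertex from each part. The \emph{classes} are the sets $V_j$ and the sets $E_{j,j'}$ of edges between two parts. We may assume that all classes are non-empty.

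Put $R=|V|+|E|+k$. Give every vertex and edge $o$ its own multiple $z(o)$ of $3$ with $3R<z(o)<6R$. An agent \emph{accepts} a size if it strictly prefers this size to $1$. All other sizes are ranked below $1$. Every class $\Gamma$ has $6R$ agents, as follows.
\begin{itemize}
\item An edge class has one \emph{keeper}, who accepts the sizes $z(e)$ for $e\in\Gamma$ and is indifferent among them.
\item A vertex class has two \emph{watchers}. For $v\in\Gamma$, let $Z(v)=\{z(v)\}\cup\{z(e)+1:v\in e\in E\}$; these sets are disjoint. Both watchers accept the sizes in these sets and are indifferent within each set. They rank the sets in opposite strict orders.
\item The remaining agents of the class are \emph{fillers}. They accept $3$ and the sizes $z(o)$ for $o\in\Gamma$, and are indifferent among them.
\end{itemize}
One further agent, the \emph{stalker}, accepts only the size $2$. There are $O(k^2)$ types.

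Suppose that a clique exists, and let $o_\Gamma$ be its vertex or edge in the class $\Gamma$. In each class, form one group of size $z(o_\Gamma)$ that contains the keeper or the watchers, and split the remaining fillers into triples. Leave the stalker alone. Keepers and fillers have a most preferred size, and the stalker finds no other singleton to join. For a watcher in the group of $v$, the only accepted sizes reachable by a move are $z(e)+1$ for clique edges $e$ with an endpoint in its class. This endpoint is $v$, so the watcher is indifferent. The outcome is stable.

Conversely, consider a stable outcome. Every agent is alone or has a size that it accepts. Only the stalker accepts the size $2$, so it is alone, and by stability nobody else is. No group has size $z(e)+1$, since this size exceeds $2k$ and only the $2k$ watchers accept it. Only the $6R$ agents of a class $\Gamma$ accept the sizes $z(o)$ with $o\in\Gamma$, and these sizes exceed $3R$. So at most one group has such a size, and the keeper or both watchers of $\Gamma$ must be in it. Thus every class selects one vertex or edge.

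Suppose that a selected edge $e$ has an endpoint $v'\in V_j$ other than the vertex $v$ selected by $V_j$. One of the two watchers of $V_j$ ranks $Z(v')$ above $Z(v)$, and it gains by joining the group of $e$. This contradicts stability, so the selected vertices form a clique.
\end{proof}

\section{Conclusion}

We determined the exact parameterized complexity of \sGasp and \Gasp for the number of activities and for the combined numbers of agent and activity types. For agent types alone, the two problems are equivalent and lie between \MC and its counting version. The contrast between these cases has a single source. Many different activities can test a shared label independently of each other, which gives \W{2}-hardness, whereas identical activities can be summarized in a table.

The main open problem is the gap between Results 2 and 3. We do not know whether \SM reduces to \MC, or even whether it belongs to \W{P}. Our proof of \W{2}-hardness relies on items that offer many labelled options. It does not apply to unary multidimensional \pf{Subset Sum} without a partition, or to \pf{Unary Bin Packing}~\cite{JKMS}. Finally, we have not classified \gGasp parameterized by $t+\tau$ and the treewidth of the network.

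\end{document}
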